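\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rmk}{Remark}[section]
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bu}{\mathbf u}
\newcommand{\Ssh}{\Sigma_{\rm sh}}
\newcommand{\Sax}{\Sigma_{\rm ax}}
\newcommand{\Sw}{\Sigma_{\rm w}}
\newcommand{\Se}{\Sigma_{\rm e}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Transonic shocks and subsonic jets]{Transonic Shocks Followed by Subsonic Jets in Divergent Nozzles for the Two-Dimensional Steady Euler System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct steady solutions of the full Euler system in which a radial supersonic flow in a straight divergent nozzle crosses a curved transonic shock and then leaves the nozzle as an infinitely long subsonic jet. The receiver pressure is prescribed on the free boundaries of the jet, and no artificial exit condition is imposed. This is the flow pattern described by Courant and Friedrichs. For strong shocks the result is not perturbative. It holds for nozzles of any length under explicit algebraic conditions, which for air allow a full opening angle of $26^\circ$ if the inlet Mach number is at least $3$, and of $40^\circ$ if it is at least $4$. For narrow nozzles the result holds for every polytropic gas, every supersonic radial inflow, and every receiver pressure in the classical range. The main observation is a maximum principle for the flow angle on the unknown shock.
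\end{abstract}

\keywords{steady Euler equations, transonic shock, jet, free boundary, vorticity, receiver pressure}
\subjclass[2020]{35Q31, 35R35, 35J57, 76H05, 76L05}
\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}
Courant and Friedrichs \cite[Sections 147--148]{CF} describe what happens when gas that has become supersonic in a de Laval nozzle is discharged into a receiver at a suitably high pressure. A shock stands in the divergent part of the nozzle, at a position selected by the receiver pressure, and the subsonic gas behind it leaves the nozzle as a jet. The pattern has free boundaries of two kinds, which so far have been studied separately.

Work on the shock replaces the jet by an artificial exit section on which the pressure is prescribed. Xin and Yin \cite{XY} found that this problem is in general ill-posed for potential flow. For the Euler system, Li, Xin and Yin \cite{LXY,LXY2} and S.~Chen \cite{Chen09} proved the stability of radial shocks in divergent nozzles, and Fang and Xin \cite{FX} located shocks in almost flat nozzles. See \cite{WXX} for axisymmetric flows and \cite{FLY,FGX} for uniqueness. In these existence theorems the solution is a small perturbation of a known normal or radial shock.

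Work on subsonic jets assumes a given subsonic incoming flow. Alt, Caffarelli and Friedman \cite{ACF} solved the irrotational problem, and Wang and Xin \cite{WX} treated a prescribed surrounding pressure. Li, Shi, Tang and Xie \cite{LSTX} found a variational structure that allows large vorticity, and Li \cite{Li} extended their theory to the full Euler system. (The transonic jets of \cite{KYZ} are of another kind: they are supersonic flows next to gas at rest.) Since the flow behind a curved shock is rotational, the pattern with both a shock and a jet is a stated motivation of \cite{LSTX}. To our knowledge this pattern has not been constructed.

The two theories cannot simply be combined. The vorticity of the jet is not given, but is created by the unknown shock. The flow near the exit is not close to a radial flow, because the boundary of the jet is an isobar. Finally, the subsonic gas moves against a rising pressure, so the streamlines with the highest entropy might stagnate. In this paper we overcome these difficulties and construct the complete pattern.

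\subsection{The problem and main results}
The steady Euler system for a polytropic gas with exponent $\gamma>1$ is
\begin{equation}\label{euler}
\Div(\rho\bu)=0,\qquad \Div(\rho\bu\otimes\bu)+\nabla p=0,\qquad \Div(\rho\bu B)=0,
\end{equation}
where $B=\frac12|\bu|^2+\frac{\gamma p}{(\gamma-1)\rho}$. We write $\bu=q(\cos\theta,\sin\theta)$. The Mach number and the stagnation pressure are
\[
M=q\sqrt{\rho/(\gamma p)},\qquad \Pi=p\Big(1+\frac{\gamma-1}{2}M^2\Big)^{\gamma/(\gamma-1)}.
\]
In our flows $B$ is one fixed constant. Then $\Pi$ is a decreasing function of the entropy, and it is constant along the streamlines of a smooth flow.

Let $(r,\alpha)$ be polar coordinates in the $(x,y)$-plane. The nozzle is the sector $\{r_0<r<1,\ |\alpha|<\theta_0\}$, and its \emph{lips} are the points $(\cos\theta_0,\pm\sin\theta_0)$. The incoming flow is a radial supersonic solution $(\rho_-,q_-,p_-)(r)$ of \eqref{euler} with constant $B$ and $\Pi$, normalized by $r\rho_-q_-=1$. It is defined for all $r\ge r_0$, and its Mach number $M_-(r)$ is increasing.

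Let $p_N(r)$ and $\Pi_N(r)$ be the pressure and the stagnation pressure behind a normal shock at radius $r$. Let $p_{\rm ex}(r)$ be the pressure which the radial subsonic flow behind that shock reaches at radius $1$. The functions $\Pi_N$ and $p_{\rm ex}$ are strictly decreasing, and $p_{\rm ex}(1)=p_N(1)$. So if the receiver pressure $p_e$ is imposed on the arc $r=1$, a radial solution with a shock exists exactly for $p_N(1)<p_e<p_{\rm ex}(r_0)$. We call this the \emph{classical range}.

\begin{problem}\label{pb}
Given the nozzle, the incoming flow and $p_e$, find a shock $S=\{r=r_s(\alpha),\ |\alpha|\le\theta_0\}$ with $r_s>r_0$ and $r_w:=r_s(\pm\theta_0)<1$, free boundaries $\Gamma^\pm=\{y=\pm f(x),\ x>\cos\theta_0\}$, and a subsonic solution of \eqref{euler} in the region $\cD$ bounded by $S$, the walls and $\Gamma^\pm$, such that the following hold.
\begin{enumerate}
\item The Rankine--Hugoniot conditions with the incoming flow hold on $S$, and the pressure increases across $S$.
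\item The velocity is tangent to the walls and to $\Gamma^\pm$, and $p=p_e$ on $\Gamma^\pm$.
\item The curves $\Gamma^\pm$ start at the lips and are tangent to the walls there.
\end{enumerate}
\end{problem}

\begin{thm}\label{thm1}
Let $1<\gamma<2$ and $M_0^2>\frac{\gamma+7}{2(2-\gamma)}$. There are numbers $\theta_*>0$ and $\Delta\in(0,1]$, depending only on $\gamma$ and $M_0$, with the following property. If $M_-(r_0)\ge M_0$, $0<\theta_0\le\theta_*$ and
\begin{equation}\label{range}
p_N(1)<p_e\le p_N(e^{\Delta}r_0),
\end{equation}
then Problem \ref{pb} has a solution. For $\gamma=7/5$ one may take $\Delta=0.04$ and
\[
\theta_*=13^\circ\ \text{ if } M_0=3,\qquad \theta_*=20^\circ\ \text{ if } M_0=4 .
\]
The solution is symmetric about the $x$-axis and has the following properties.
\begin{enumerate}
\item[(i)] (Regularity) The shock is smooth and meets the walls orthogonally. The flow is smooth in $\overline\cD$ away from the lips and H\"older continuous at the lips.
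\item[(ii)] (Subsonic rotational flow) One has $\sup_{\cD}M<1$ and $\bu\cdot(1,0)>0$ in $\overline\cD$. The shock is not an arc $r={\rm const}$, and the vorticity does not vanish identically.
\item[(iii)] (Flow angle and shock position) One has $0<\theta<\theta_0$ in $\cD\cap\{y>0\}$. The pressure increases strictly along the walls from the shock to the lips, and
\[
p_N(r_w)<p_e<\Pi_N(r_w),\qquad |\log (r_s(\alpha)/r_w)|\le\Delta .
\]
\item[(iv)] (Far field) One has $p_e\le\Pi_{\min}:=\min_{\overline\cD}\Pi$. If $p_e<\Pi_{\min}$, then as $x\to\infty$ the jet converges exponentially to a parallel shear flow of finite width and pressure $p_e$. This is the case whenever $p_e<\Pi_N(e^\Delta)$, a number larger than $p_N(1)$. If $p_e=\Pi_{\min}$, then $f(x)\to\infty$.
\end{enumerate}
\end{thm}

For narrow nozzles no condition on the gas or on the Mach number is needed.

\begin{thm}\label{thm2}
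Let $\gamma>1$, $M_-(r_0)>1$ and $p_N(1)<p_e<p_{\rm ex}(r_0)$. For all sufficiently small $\theta_0$, Problem \ref{pb} has a symmetric solution which satisfies (i) and (ii) and converges exponentially to a parallel shear flow of finite width and pressure $p_e$. As $\theta_0\to0$, the function $r_s$ converges uniformly to $p_{\rm ex}^{-1}(p_e)$.
\end{thm}

\begin{rmk}
In Theorem \ref{thm1} the angle $\theta_*$ does not depend on the length of the nozzle, and any angle satisfying conditions (C1)--(C3) of Section \ref{sec:polar} is allowed. The interval \eqref{range} has the same lower end as the classical range. In the two examples its upper end differs from the classical one by a factor of less than $1.25$, however long the nozzle is.
\end{rmk}

\begin{rmk}
Three questions are left open. We do not prove uniqueness. We do not know whether the borderline case $p_e=\Pi_{\min}$ in (iv), in which the slowest streamline could come to rest only at infinity, really occurs. We also do not treat wide nozzles with Mach numbers below the threshold of Theorem \ref{thm1}, which is $\sqrt7$ for air.
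\end{rmk}

We now describe the proof. As in \cite{Chen05,FX}, we use the pressure and the flow angle as unknowns and the stream function as a coordinate. The boundary of the jet is then fixed, and $(p,\theta)$ solves a first order elliptic system without lower order terms, whatever the vorticity. Maximum principles for this system were combined with the shock polar of a \emph{uniform} incoming flow in \cite{Serre,FLY}. In a divergent nozzle the polar changes along the unknown shock.

The main new observation concerns a point of the shock where $\theta$ is stationary along the shock. There the jump conditions and the radial structure determine the sign of the tangential derivative of $p$. For strong shocks this sign is opposite to the one required by Hopf's lemma at an extremum outside $[0,\theta_0]$. This bounds the flow angle, hence the slope of the shock and the variation of the entropy, and it keeps the whole flow subsonic.

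The shock then turns out to be smooth up to the walls, so the vorticity which it creates vanishes there. This is the kind of hypothesis made on the incoming flow in \cite{DXX,LSTX}, and as in those papers it excludes stagnation. Existence follows from degree theory, which Chen and Feldman \cite{ChF} used for large transonic shocks in potential flow.

Section \ref{sec:form} contains the formulation and the shock relations. Section \ref{sec:trunc} introduces a problem with a jet of finite length, and Section \ref{sec:est} gives a priori estimates for it. In Section \ref{sec:exist} we solve that problem and adjust the shock to the receiver pressure. The truncation is removed in Section \ref{sec:limit}. The algebraic conditions are verified in the appendix.

\section{Lagrangian formulation and shock relations}\label{sec:form}

\subsection{The system for the pressure and the flow angle}
Let $c_\gamma=(2/(\gamma+1))^{\gamma/(\gamma-1)}$. A state satisfies $0<M<1$ exactly when $c_\gamma\Pi<p<\Pi$. As functions of $(p,\Pi)$,
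\begin{equation}\label{qm}
q=\Big\{2B\big[1-(p/\Pi)^{\frac{\gamma-1}{\gamma}}\big]\Big\}^{1/2},\qquad m:=\frac1{\rho q}=-q_p,\qquad m_p=\frac{1-M^2}{\rho q^2}\,m>0 .
\end{equation}
Let $\psi$ be the stream function, $d\psi=\rho q(\cos\theta\,dy-\sin\theta\,dx)$. If $|\theta|<\pi/2$, then $(x,\psi)$ are coordinates and
\begin{equation}\label{dy}
dy=\tan\theta\,dx+\frac{m}{\cos\theta}\,d\psi .
\end{equation}
The shock will be a curve $x=X(\psi)$. Put $\xi=x-X(\psi)$, and write $\nabla=(\p_\xi,\p_\psi)$ and $\nabla^\perp=(-\p_\psi,\p_\xi)$ in these coordinates. We consider the system
\begin{equation}\label{sys}
\nabla^\perp p=\bA\nabla\theta,\qquad
\bA=\begin{pmatrix}a+bh^2&-bh\\-bh&b\end{pmatrix},
\end{equation}
where $a=q\cos\theta$, $b=(m_p\cos\theta)^{-1}$ and $h=X'+m\sin\theta$. The matrix $\bA$ is positive definite. It is uniformly elliptic as long as $X'$ is bounded, $|\theta|$ stays away from $\pi/2$, and $p$ stays away from $c_\gamma\Pi$ and $\Pi$.

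\begin{lem}\label{lem:equiv}
Let $\Pi(\psi)$ and $X'(\psi)$ be continuous. Let $(p,\theta)\in W^{1,s}$, $s>2$, solve \eqref{sys} in a rectangle, with $c_\gamma\Pi<p<\Pi$ and $|\theta|<\pi/2$. Then \eqref{dy} defines a $C^1$ function $y$. The corresponding flow solves \eqref{euler} wherever it is smooth. The form of \eqref{sys} does not depend on the direction of the $x$-axis.
\end{lem}
\begin{proof}
With $E=\cos\theta\,\p_\xi$ and $N=\p_\psi-h\p_\xi$, the system \eqref{sys} reads
\[
m_pEp=N\theta,\qquad Np=-qE\theta .
\]
In the variables $(x,\psi)$ the first equation is $\p_x(m/\cos\theta)=\p_\psi\tan\theta$. So the form \eqref{dy} is closed, and mass is conserved. In the physical plane $E$ and $N/m$ are the unit vector fields along and normal to $\bu$, which proves the last claim. The second equation is the normal component of the momentum equation. The tangential component is $q_p=-1/(\rho q)$. The energy equation holds because $B$ is constant.
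\end{proof}

\subsection{Oblique shocks in a radial flow}\label{sec:polar}
Put $t=\log r$ and $n=M_-^{-2}$. The incoming flow satisfies
\begin{equation}\label{radial}
\frac{d\log(\rho_-q_-^2)}{dt}=-\frac{1-2n}{1-n},\qquad
\frac{dp_-}{dt}=-\frac{n\rho_-q_-^2}{1-n},\qquad
\frac{d\log n}{dt}=-\frac{\gamma-1+2n}{1-n}.
\end{equation}
For a shock $t=t(\alpha)$ let $\tau=\tan\beta=-dt/d\alpha$, so that its normal has direction $\alpha+\beta$. The Rankine--Hugoniot conditions give the density ratio $\kappa=\rho_-/\rho_+$, the flow angle $\theta=\alpha-\Omega$ and the pressure $p_+$ behind it:
\begin{equation}\label{RH}
\begin{gathered}
\kappa=\frac{\gamma-1+2n(1+\tau^2)}{\gamma+1},\qquad \Omega=\arctan\frac\tau\kappa-\beta,\\
p_+=\frac{2\rho_-q_-^2\cos^2\beta-(\gamma-1)p_-}{\gamma+1}.
\end{gathered}
\end{equation}
These are functions of $(t,\beta)$. The stagnation pressure $\Pi_+$ behind the shock is a strictly decreasing function of $M_-\cos\beta$. By \eqref{radial},
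\begin{equation}\label{dp}
\p_tp_+=-HD,\qquad \p_\beta p_+=-2H\tau,
\end{equation}
where
\[
H=\frac{2\rho_-q_-^2\cos^2\beta}{\gamma+1},\qquad D=\frac{1-2n-\frac{\gamma-1}2n(1+\tau^2)}{1-n}.
\]

Let $J=[\log r_0,1]$, and fix numbers $\omega_*\in(\theta_0,\pi/4)$ and $\Delta\in(0,1]$. Our first condition keeps the shock on the strong branch of the polar.

\smallskip
\noindent(C1) For each $t\in J$ there is $\beta_*(t)\le\pi/4$ such that $\Omega_\beta>0$ for $|\beta|\le\beta_*(t)$, $\Omega(t,\beta_*(t))=\omega_*$, and $\theta_0\tan\beta_*(t)\le\Delta$.
\smallskip

Under (C1) these shocks are compressive, and the equation $\Omega(t,\beta)=-\omega$ defines a smooth function $\beta(t,\omega)$ on $J\times[-\omega_*,\omega_*]$, odd in $\omega$. Here $\omega=\theta-\alpha$ is the deflection from the radial direction. Let $P(t,\omega)$ and $\hat\Pi(t,\omega)$ be the corresponding values of $p_+$ and $\Pi_+$. They are even in $\omega$, and
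\begin{equation}\label{order}
P(t,\omega)\le P(t,0)=p_N(e^t),\qquad \hat\Pi(t,\omega)\ge\hat\Pi(t,0)=\Pi_N(e^t).
\end{equation}
The other two conditions are as follows.

\smallskip
\noindent(C2) There is $\nu>0$ such that, if $t,t'\in J$, $|t-t'|\le\Delta$ and $|\omega|,|\omega'|\le\omega_*$, then
\[
c_\gamma\hat\Pi(t',\omega')+2\nu\le P(t,\omega)\le\hat\Pi(t',\omega')-2\nu .
\]
(C3) $D\,\Omega_\beta>2(1+\tau\Omega_t)$ for $t\in J$ and $|\beta|\le\beta_*(t)$.
\smallskip

\begin{lem}\label{lem:sign}
Assume (C1) and (C3). At a point of a smooth shock where $t\in J$, $0<|\beta|\le\beta_*(t)$ and $d\theta/d\alpha=0$, one has $\omega\,dp_+/d\alpha<0$.
\end{lem}
\begin{proof}
Let a prime denote $d/d\alpha$. Since $t'=-\tau$, we have $\theta'=1+\tau\Omega_t-\Omega_\beta\beta'$, and \eqref{dp} gives $p_+'=H\tau(D-2\beta')$. If $\theta'=0$, then $\beta'=(1+\tau\Omega_t)/\Omega_\beta<D/2$ by (C3). So $p_+'$ has the sign of $\tau$, which is opposite to that of $\omega$.
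\end{proof}

The next lemma is proved in the appendix.

\begin{lem}\label{lem:cond}
(a) Let $\gamma>1$ and $M_-(r_0)>1$. If $\omega_*$ and $\Delta$ are small, then (C1) and (C2) hold for all $\theta_0<\min\{\omega_*,\Delta\}$, with $\nu$ independent of $\theta_0$.

(b) Let $\gamma$ and $M_0$ be as in Theorem \ref{thm1}. There are $\theta_*$, $\omega_*$ and $\Delta$, depending only on $\gamma$ and $M_0$, such that (C1)--(C3) hold and $p_N$ is strictly decreasing whenever $M_-(r_0)\ge M_0$ and $\theta_0\le\theta_*$. For $\gamma=7/5$ the values stated in Theorem \ref{thm1} are allowed.
\end{lem}

From now on (C1) and (C2) are assumed. Constants $c,C$ may depend on the gas, the incoming flow, $\omega_*$, $\Delta$ and $\nu$. Any other dependence is indicated.

\section{The truncated problem}\label{sec:trunc}

\subsection{Formulation}
We consider the upper half of the flow and dilate lengths by $1/\theta_0$, so that $0\le\psi\le1$. The truncated problem has four parameters:
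\begin{itemize}
\item the half-angle $\lambda\in[0,\theta_0]$ of the nozzle;
\item the value $t_w\in[\log r_0+\Delta,0)$ of $t$ at the foot of the shock;
\item the horizontal length $\ell>0$ of the wall behind the shock;
\item the length $L\ge1$ of the jet.
\end{itemize}
The given nozzle corresponds to
\begin{equation}\label{true}
\lambda=\theta_0,\qquad \ell=\ell(t_w):=(1-e^{t_w})\cos\theta_0/\theta_0 .
\end{equation}
Let $\cR=(0,\ell+L)\times(0,1)$ in the $(\xi,\psi)$-plane. Its boundary consists of four closed arcs. These are the shock $\Ssh=\{\xi=0\}$, the axis $\Sax=\{\psi=0\}$, the wall $\Sw=[0,\ell]\times\{1\}$, and the remaining arc $\Se$, formed by the free boundary and the outlet $\{\xi=\ell+L\}$.

Let $\theta$ be continuous on $\overline\cR$, put $\omega(\psi)=\theta(0,\psi)-\lambda\psi$, and suppose that $|\omega|\le\omega_*$. With $\tau=\tan\beta(t,\omega)$ define
\begin{equation}\label{shockdata}
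\begin{aligned}
t'&=-\lambda\tau,& t(1)&=t_w,\\
X'&=-e^t(\sin\lambda\psi+\tau\cos\lambda\psi),& X(1)&=0,\\
Y'&=e^t(\cos\lambda\psi-\tau\sin\lambda\psi),& Y(0)&=0,
\end{aligned}
\end{equation}
and let $\Pi(\psi)=\hat\Pi(t(\psi),\omega(\psi))$. By (C1) the oscillation of $t$ is at most $\Delta$, so $t$ stays in $J$. For $\lambda>0$ the curve $(X,Y)$ is a horizontal translate of the curve with polar coordinates $(e^t/\lambda,\lambda\psi)$. For $\lambda=0$ the nozzle is a straight duct with uniform inflow.

\begin{problem}\label{pb2}
Find $U=(p,\theta)\in W^{1,s}(\cR)^2$, for some $s>2$, and a constant $\bar p$ such that
\begin{equation}\label{adm}
|\omega|\le\omega_*,\qquad |\theta|\le2\omega_*,\qquad c_\gamma\Pi<p<\Pi\quad\text{on }\overline\cR,
\end{equation}
the system \eqref{sys} holds with $X$ and $\Pi$ defined above, and
\begin{equation}\label{bc}
p=P(t,\omega)\text{ on }\Ssh,\quad \theta=0\text{ on }\Sax,\quad \theta=\lambda\text{ on }\Sw,\quad p=\bar p\text{ on }\Se .
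\end{equation}
\end{problem}

For the moment the position of the shock is prescribed and the receiver pressure $\bar p$ is unknown. Note that $\omega(0)=\omega(1)=0$.

\begin{lem}\label{lem:phys}
Let $U$ solve Problem \ref{pb2}, and define $y$ by \eqref{dy} with $y=0$ on $\Sax$. Then $\Ssh$ is mapped onto the curve $(X,Y)$, and the Rankine--Hugoniot conditions hold there. If $\lambda>0$, the map $(\xi,\psi)\mapsto(x,y)$ is injective for $x<\ell+L+\min X$, and its image does not overlap the incoming flow.
\end{lem}
\begin{proof}
The state on $\Ssh$ is the one behind an oblique shock with angle $\beta$, and $\beta$ is the angle of the curve $(X,Y)$. By \eqref{shockdata} the incoming mass flux across this curve is $d\psi$. Hence so is the outgoing flux. This means that \eqref{dy} holds along the curve, so $y(0,\psi)=Y(\psi)$.

Continue each streamline to the left of the shock as the ray $\alpha=\lambda\psi$. This gives a locally Lipschitz function $y(x,\psi)$ with $\p_\psi y>0$ on both sides of the shock. It is strictly increasing in $\psi$ for each $x$, which proves the last claim.
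\end{proof}

\subsection{Regularity}
We use the following theorem of Gr\"oger \cite{Gr}. Let $\Sigma_D$ be a nonempty finite union of closed segments in the boundary of a rectangle. Let $\bB$ be a measurable matrix, not necessarily symmetric, with $|\bB|\le K$ and $\bB\zeta\cdot\zeta\ge|\zeta|^2/K$. Then there is $s>2$ such that $v\mapsto-\Div(\bB\nabla v)$ is an isomorphism from $W^{1,s}_D$ onto the dual of $W^{1,s'}_D$. The subscript $D$ means that the functions vanish on $\Sigma_D$. The exponent $s$ and the norm of the inverse depend only on $K$ and the geometry. With a cut-off function one obtains the local estimate
\begin{equation}\label{local}
\|v\|_{W^{1,s}(\cR')}\le C\big(\|v\|_{L^2(\cR'')}+\|\mathbf f\|_{L^\infty(\cR'')}\big)
\end{equation}
for solutions of the mixed problem for $\Div(\bB\nabla v+\mathbf f)=0$. Here $\cR'$ is a section $\{\xi_1<\xi<\xi_2\}$ of the rectangle and $\cR''$ is a relative neighborhood of its closure.

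To bring \eqref{bc} into this form, extend $P$ smoothly to $J\times\R$, even in $\omega$ and with bounded derivatives. Let $\chi$ be smooth, with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Put
\[
G(\xi,\psi,\theta)=P(t_w,0)+\chi(\xi/\ell)\big\{P(t(\psi),\theta-\lambda\psi)-P(t_w,0)\big\}
\]
and $\tilde p=p-G(\xi,\psi,\theta)$. Then \eqref{sys} and the conditions on $p$ in \eqref{bc} are equivalent to
\begin{equation}\label{tilde}
\nabla^\perp\tilde p=\bB\nabla\theta+\mathbf f,\qquad \tilde p=0\text{ on }\Ssh,\qquad \tilde p\text{ constant on }\Se,
\end{equation}
where
\[
\bB=\bA-G_\theta\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \mathbf f=(G_\psi,-G_\xi).
\]
The symmetric part of $\bB$ is $\bA$. Thus $\theta$ solves $\Div(\bB\nabla\theta+\mathbf f)=0$, with Dirichlet conditions on $\Sax\cup\Sw$ and the natural conormal condition on $\Ssh\cup\Se$.

\begin{lem}\label{lem:thetamax}
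For a solution of Problem \ref{pb2}, $\theta$ attains its maximum and its minimum on $\Ssh$. In particular $-\omega_*\le\theta\le\lambda+\omega_*$.
\end{lem}
\begin{proof}
Let $\eta=(\theta-\max_{\Ssh}\theta)_+$. It vanishes on $\Ssh\cup\Sax\cup\Sw$, and $p$ is constant on $\Se$. Hence
$\int\bA\nabla\eta\cdot\nabla\eta=\int\nabla^\perp p\cdot\nabla\eta=0$, so $\eta=0$. The minimum is treated in the same way.
\end{proof}

\begin{lem}\label{lem:reg}
Let $U$ solve Problem \ref{pb2}, and suppose that $c_\gamma\Pi+\varepsilon\le p\le\Pi-\varepsilon$ for $\xi\le d$, where $d\le\ell/2$. Then for each $k$ the $C^k$ norms of $U$ on $\{\xi\le cd\}$, and of $t,X,\Pi$ on $[0,1]$, are bounded in terms of $k$, $d$ and $\varepsilon$. The function $\Pi$ has a smooth extension which is even about $\psi=0$ and about $\psi=1$. Moreover, $U$ is smooth on $\overline\cR$ except possibly at the lip $(\ell,1)$ and at the two corners of the outlet.
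\end{lem}
Every solution satisfies the hypothesis for some $\varepsilon$, so the qualitative statements always hold.
\begin{proof}
For $\xi\le d$ we have $\chi=1$, the matrix $\bB$ is uniformly elliptic, and $\mathbf f$ is bounded. By \eqref{local} and \eqref{tilde}, $\theta$ and $\tilde p$, and hence $p$, are bounded in $C^{0,\sigma}$ near $\Ssh$ for some $\sigma>0$.

Extend $\theta$ oddly, and $p$, $t$, $X$, $\Pi$ evenly, across $\psi=0$. Since $\theta=0$ on the axis, the extensions satisfy \eqref{shockdata} and \eqref{tilde} for $|\psi|<1$, and $U$ remains in $C^{0,\sigma}$. Suppose that $U\in C^{k,\sigma}$ near a piece of $\Ssh$. Then $t'$, $X'$ and $\Pi$, and therefore $\bB$ and $\mathbf f$, are in $C^{k,\sigma}$ there. Schauder estimates for the conormal problem \cite{Lie} give $\theta\in C^{k+1,\sigma}$, and \eqref{tilde} gives the same for $\tilde p$ and $p$. By induction we obtain the bounds for $|\psi|\le3/4$.

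Near the wall we use $x\cos\lambda+y\sin\lambda$ in place of $x$. This replaces $\xi$ by
\[
\int_0^\xi\frac{\cos(\theta-\lambda)}{\cos\theta}\,d\xi,
\]
a uniformly bi-Lipschitz change of variables because $|\theta-\lambda|\le2\omega_*$ by Lemma \ref{lem:thetamax}. By Lemma \ref{lem:equiv} the equations keep their form, with $\theta-\lambda$ and $\lambda(\psi-1)$ in place of $\theta$ and $\lambda\psi$. The wall now plays the role of the axis, and the same argument gives the bounds for $\psi\ge1/4$.

Since $X$ and $\Pi$ are smooth, the last statement follows from Schauder estimates in the interior and at Dirichlet or conormal boundary points.
\end{proof}

\section{A priori estimates}\label{sec:est}

In this section $U$ is any solution of Problem \ref{pb2}. Put $p_1=\min_{\Ssh}p$ and $p_2=\max_{\Ssh}p$. Since the oscillation of $t$ is at most $\Delta$, condition (C2) gives
\begin{equation}\label{gap}
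c_\gamma\max\Pi+2\nu\le p_1\le p_2\le\min\Pi-2\nu .
\end{equation}

\subsection{Bounds for the pressure}
Let $v\in W^{1,s}(\cR)$ be equal to a constant $\bar v$ on $\Se$. The angle $\theta$ is constant on $\Sax$ and on $\Sw$, and it increases by $\lambda$ along $\Se$. So Stokes' formula gives
\begin{equation}\label{stokes}
\int_\cR\nabla^\perp v\cdot\nabla\theta=\lambda\bar v-\int_0^1(v\,\theta_\psi)(0,\psi)\,d\psi .
\end{equation}
To justify this, approximate $v-\bar v$ in $H^1$ by functions that vanish near $\Se$, where the possible singularities of $\theta$ lie.

\begin{lem}\label{lem:pmax}
One has $p_1\le p\le\max\{p_2,\bar p\}$ and
\begin{equation}\label{energy}
\int_\cR\bA\nabla\theta\cdot\nabla\theta\le C\lambda .
\end{equation}
If $\lambda=0$, then $\theta=0$ and $p=P(t_w,0)$.
\end{lem}
\begin{proof}
For $v=F(p)$, the left side of \eqref{stokes} is $\int F'(p)\bA\nabla\theta\cdot\nabla\theta$. Take $F(p)=(p-\max\{p_2,\bar p\})_+$, and then $F(p)=\min\{p-p_1,0\}$. In both cases $F'\ge0$, $F(p)=0$ on $\Ssh$ and $F(\bar p)\le0$. Hence $\nabla\theta=0$, and so $\nabla p=0$, almost everywhere on $\{F(p)\ne0\}$. It follows that $F(p)=0$.

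Now take $v=p$, and let $\mathcal P(t,\omega)=\int_0^\omega P(t,\omega')\,d\omega'$. As $\omega(0)=\omega(1)=0$,
\[
\int_0^1P\,\theta_\psi\,d\psi=\lambda\int_0^1P\,d\psi-\int_0^1\mathcal P_t\,t'\,d\psi=O(\lambda).
\]
Since $\bar p<\max\Pi\le C$, this proves \eqref{energy}. The last statement follows.
\end{proof}

By \eqref{gap} and Lemma \ref{lem:pmax} the flow is uniformly subsonic. It remains to keep it away from stagnation. Put $p^\sharp=p_2+\nu$ and $p^\flat=\min\{p,p^\sharp\}$. On $\{p\le p^\sharp\}$ the matrix $\bA$ is uniformly elliptic, so \eqref{energy} gives
\begin{equation}\label{flat}
\int_\cR|\nabla p^\flat|^2\le C .
\end{equation}
We use the Courant--Lebesgue argument in the following form. Suppose that for each $\varrho\in(\varrho_1,\varrho_2)$ the oscillation of $p^\flat$ is at least $\delta$ on an arc in $\overline\cR$ of radius $\varrho$ about a fixed center. Then the Cauchy--Schwarz inequality and \eqref{flat} give
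\begin{equation}\label{CL}
\delta^2\log(\varrho_2/\varrho_1)\le C .
\end{equation}

\begin{lem}\label{lem:collar}
There is $c>0$ such that $p\le p^\sharp$ for $\xi\le d:=c\min\{\ell,1\}$. Consequently the bounds of Lemma \ref{lem:reg} depend only on a lower bound for $\ell$.
\end{lem}
\begin{proof}
Suppose that $p(\xi_0,\psi_0)>p^\sharp$. Let $V$ be the component of $\{p>p^\sharp\}$ in $\overline\cR$ that contains this point. It does not meet $\Ssh$. If it did not meet $\Se$ either, then \eqref{stokes} with $v=(p-p^\sharp)\mathbf 1_V$ would give $\nabla p=0$ in $V$, which is impossible. So $V$ reaches $\{\xi\ge\ell\}$.

For $\xi_0<\varrho<\min\{\ell,\frac12\}$, the circle of radius $\varrho$ about $(0,\psi_0)$ meets $\overline\cR$ in a connected arc. This arc has an endpoint on $\Ssh$ and meets $V$, so the oscillation of $p^\flat$ on it is at least $\nu$. By \eqref{CL}, $\xi_0>c\min\{\ell,1\}$.
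\end{proof}

\begin{lem}\label{lem:margin}
One has $\min\Pi-\bar p\ge\varepsilon_0$, where $\varepsilon_0>0$ depends only on $L$ and on upper and lower bounds for $\ell$.
\end{lem}
\begin{proof}
The slope of the upper streamline is bounded. Integrating \eqref{dy} along the outlet, we therefore get
\[
\int_0^1m(\bar p,\Pi(\psi))\,d\psi\le C(1+\ell+L).
\]
Let $\Pi$ attain its minimum at $\psi_0\in[0,1]$. By Lemmas \ref{lem:reg} and \ref{lem:collar}, $\Pi''$ is bounded, and $\Pi'(\psi_0)=0$ even if $\psi_0$ is an endpoint. Hence \eqref{qm} gives
\[
m(\bar p,\Pi(\psi))\ge c\big(\min\Pi-\bar p+|\psi-\psi_0|^2\big)^{-1/2},
\]
with $c$ depending on the lower bound for $\ell$. The integral of the right side tends to infinity as $\min\Pi-\bar p\to0$.
\end{proof}

\begin{lem}\label{lem:short}
If $\ell$ is sufficiently small, then $\bar p\le P(t_w,0)+C|\log\ell|^{-1/2}$.
\end{lem}
\begin{proof}
For $\ell<\varrho<\sqrt\ell$ consider the quarter circle of radius $\varrho$ about $(0,1)$. At its endpoint on $\Ssh$ we have $p\le P(t_w,0)+C\sqrt\ell$ by \eqref{order}. At the other endpoint $p=\bar p$. By \eqref{CL},
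\[
\min\{\bar p,p^\sharp\}\le P(t_w,0)+C|\log\ell|^{-1/2}.
\]
Since $p^\sharp\ge P(t_w,0)+\nu$, the minimum is $\bar p$ when $\ell$ is small.
\end{proof}

\subsection{Bounds for the flow angle}
The next lemma is the key to Theorem \ref{thm1}.

\begin{lem}\label{lem:angle}
Assume (C3). Then $0\le\theta\le\lambda$ in $\cR$, $|\omega|\le\lambda<\omega_*$, and $\bar p\ge P(t_w,0)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:pmax} we may assume that $\lambda>0$. Suppose that $\max\theta>\lambda$. By Lemma \ref{lem:thetamax} the maximum is attained at a point of $\Ssh$, which is not an endpoint. There $\omega>0$ and $\theta_\psi=0$. The function $\theta$ is a nonconstant solution of $\Div(\bA\nabla\theta)=0$, and it is smooth near this point. So Hopf's lemma gives $\theta_\xi<0$, and the first equation in \eqref{sys} gives
\[
p_\psi=-(a+bh^2)\theta_\xi>0 .
\]
But Lemma \ref{lem:sign} gives $p_\psi<0$, a contradiction.

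At a negative minimum we would have $\omega<0$ and $\theta_\xi>0$, hence $p_\psi<0$. This again contradicts Lemma \ref{lem:sign}. Thus $0\le\theta\le\lambda$, which implies $|\omega|\le\lambda$.

On $\Sw$ we now have $\theta_\xi=0$ and $\theta_\psi\ge0$, so $p_\xi=b\theta_\psi\ge0$. Hence $\bar p\ge p(0,1)=P(t_w,0)$.
\end{proof}

For narrow nozzles the energy bound takes the place of (C3).

\begin{lem}\label{lem:narrow}
(a) If $\ell\ge1$, then $|\theta|\le C\lambda^{1/4}$ in $\cR$. In particular $|\omega|<\omega_*$ if $\theta_0$ is small.

(b) Assume \eqref{true}, and let $t_w$ range over a compact subset of $[\log r_0+\Delta,0)$. Then, as $\theta_0\to0$,
\[
\max|\Pi-\Pi_N(e^{t_w})|\to0,\qquad \bar p-p_{\rm ex}(e^{t_w})\to0,
\]
uniformly with respect to $t_w$, $L$ and the solution.
\end{lem}
\begin{proof}
(a) By Lemma \ref{lem:collar}, on a fixed neighborhood of $\Ssh$ the matrix $\bA$ is uniformly elliptic and $\theta$ is bounded in $C^1$. On this neighborhood $\|\theta\|_{L^2}\le C\lambda^{1/2}$, by \eqref{energy} and because $\theta=0$ on $\Sax$. Interpolation gives $|\theta|\le C\lambda^{1/4}$ on $\Ssh$, and Lemma \ref{lem:thetamax} extends the bound to $\cR$.

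(b) Take a sequence of solutions with $\theta_0\to0$ along which $t_w\to t_\infty$ and $\bar p\to p_\infty$. Then $\ell\to\infty$, so (a) applies. Hence $\theta\to0$, and $\Pi\to\Pi_\infty:=\Pi_N(e^{t_\infty})$ uniformly.

Let $Q=(\ell,\ell+1)\times(0,1)$. Integrate \eqref{dy} along the segments $\xi={\rm const}$ of $Q$. The lip has height $\sin\theta_0/\theta_0$, so we find
\begin{equation}\label{mass}
\int_Qm(p,\Pi)\to1 .
\end{equation}
For any $k<\Pi_\infty$ the matrix $\bA$ is eventually uniformly elliptic on $\{p\le k\}$. So $\nabla\min\{p,k\}\to0$ in $L^2$ by \eqref{energy}. Since $p=\bar p$ on the top of $Q$, we get $\min\{p,k\}\to\min\{p_\infty,k\}$ in $L^2(Q)$. As $p<\Pi$ and $k$ is arbitrary, $p\to p_\infty$ in measure on $Q$.

Fatou's lemma and \eqref{mass} show that $m(p_\infty,\Pi_\infty)\le1$, so $p_\infty<\Pi_\infty$. Then $m$ is uniformly bounded by Lemma \ref{lem:pmax}, and \eqref{mass} gives $m(p_\infty,\Pi_\infty)=1$. The radial flow has $\rho q=1$ at $r=1$, and $p_\infty>c_\gamma\Pi_\infty$. Thus $p_\infty=p_{\rm ex}(e^{t_\infty})$.
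\end{proof}

\section{Solution of the truncated problem}\label{sec:exist}

We use the Leray--Schauder continuation theorem \cite{Ma} in the following form. Let $\mathcal U$ be a bounded, relatively open subset of $I\times\mathcal X$, where $I$ is a compact interval and $\mathcal X$ is a Banach space. Let $T:\overline{\mathcal U}\to\mathcal X$ be continuous and compact, with no fixed point on the relative boundary of $\mathcal U$. Then the degree of ${\rm Id}-T(\mu,\cdot)$ does not depend on $\mu\in I$. If the degree is not zero, then over each compact subinterval there is a connected set of fixed points that projects onto this subinterval.

\begin{prop}\label{prop:cont}
Let $\log r_0+\Delta\le t_1<t_2<0$ and $L\ge1$. Assume either that (C3) holds, or that $\theta_0$ is sufficiently small, independently of $L$. Then there is a connected set of solutions of Problem \ref{pb2} satisfying \eqref{true}, on which $t_w$ takes every value in $[t_1,t_2]$.
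\end{prop}
\begin{proof}
\emph{Step 1. The map.} Consider the following path of parameters. First $\lambda$ increases from $0$ to $\theta_0$, with $t_w=t_1$ and $\ell=\ell(t_1)$. Then $t_w$ increases from $t_1$ to $t_2$, with \eqref{true}. We identify the rectangles by piecewise linear changes of $\xi$ which respect the lip. Let $\mathcal X=C(\overline\cR)^2$, and let $\mathcal U$ be the set where
\[
|\omega|<\omega_*,\qquad|\theta|<2\omega_*,\qquad c_\gamma\Pi+\varepsilon<p<\Pi-\varepsilon\quad\text{on }\overline\cR.
\]
Here $\varepsilon<\min\{\nu,\varepsilon_0\}$, and $\varepsilon_0$ is the constant of Lemma \ref{lem:margin} for the whole path. This set is open, because $\Pi$ depends continuously on $U$ and on the parameters.

Given $U$ in the closure, form $t$, $X$, $\Pi$ and $G$, and evaluate $\bB$ and $\mathbf f$ at $U$. Let $\hat\theta$ solve $\Div(\bB\nabla\hat\theta+\mathbf f)=0$, with $\hat\theta=\lambda\psi$ on $\Sax\cup\Sw$ and the natural condition elsewhere. There is a function $\tilde p$ with $\nabla^\perp\tilde p=\bB\nabla\hat\theta+\mathbf f$. By the natural condition it is constant on $\Ssh$ and on $\Se$, and we normalize it to vanish on $\Ssh$. Put
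\[
T(U)=\big(\tilde p+G(\xi,\psi,\hat\theta),\ \hat\theta\big).
\]
By Gr\"oger's theorem, $T$ has bounded range in $W^{1,s}$ for some $s>2$, so it is compact. It is continuous because $\bB$ and $\mathbf f$ depend continuously on $U$ and the parameters in $L^\infty$. By \eqref{tilde}, its fixed points solve Problem \ref{pb2}.

\emph{Step 2. No fixed point lies on the boundary.} Consider a fixed point in $\overline{\mathcal U}$. We have $|\omega|<\omega_*$ by Lemma \ref{lem:angle}, or by Lemma \ref{lem:narrow}(a), since $\ell\ge1$ on the path when $\theta_0$ is small. We have $|\theta|<2\omega_*$ by Lemma \ref{lem:thetamax}. The strict inequalities for $p$ follow from \eqref{gap} and Lemmas \ref{lem:pmax} and \ref{lem:margin}.

\emph{Step 3. The degree.} For $\lambda=0$ the only fixed point is $U_0=(P(t_1,0),0)$, by Lemma \ref{lem:pmax}. In this case $t\equiv t_1$, and $\mathbf f=O(\theta^2)$ because $P$ is even in $\omega$. Hence $\|T(U)-U_0\|\le C\|U-U_0\|^2$, and the degree is $1$. The continuation theorem completes the proof.
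\end{proof}

We can now prescribe the receiver pressure.

\begin{prop}\label{prop:pe}
Under the hypotheses of Theorem \ref{thm1}, or those of Theorem \ref{thm2} with $\theta_0$ small, there are $t_1<t_2<0$ with the following property. For every $L\ge1$, Problem \ref{pb2} has a solution satisfying \eqref{true}, with $t_w\in[t_1,t_2]$ and $\bar p=p_e$.
\end{prop}
\begin{proof}
The number $\bar p$ is continuous on the connected set of Proposition \ref{prop:cont}. So it suffices to choose $t_1,t_2$ such that $\bar p\ge p_e$ when $t_w=t_1$, and $\bar p\le p_e$ when $t_w=t_2$.

For Theorem \ref{thm1} we use Lemma \ref{lem:cond}(b) and take $t_1=\log r_0+\Delta$, which is negative by \eqref{range}. The first inequality follows from Lemma \ref{lem:angle} and \eqref{range}. As $t_2\uparrow0$, we have $\ell(t_2)\to0$ and $P(t_2,0)\to p_N(1)<p_e$. So the second inequality follows from Lemma \ref{lem:short} if $t_2$ is close to $0$, independently of $L$.

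For Theorem \ref{thm2} choose $\log r_0<t_1<t_2<0$ with $p_{\rm ex}(e^{t_2})<p_e<p_{\rm ex}(e^{t_1})$. Choose $\omega_*$ and $\Delta\le t_1-\log r_0$ by Lemma \ref{lem:cond}(a). For small $\theta_0$ both inequalities follow from Lemma \ref{lem:narrow}(b).
\end{proof}

\section{Removal of the truncation and the far field behavior}\label{sec:limit}

In this section $\theta_0$ and $p_e$ are fixed, and constants may depend on them. We consider the solutions of Proposition \ref{prop:pe} as $L\to\infty$.

\subsection{Absence of stagnation}
In the setting of Theorem \ref{thm2}, Lemma \ref{lem:narrow}(b) and the inequality $p_{\rm ex}<\Pi_N$ show that $\min\Pi-p_e$ is bounded below independently of $L$. So $\bA$ is uniformly elliptic on all of $\cR$. In the setting of Theorem \ref{thm1} we need a substitute for Lemma \ref{lem:margin} which does not depend on $L$.

\begin{lem}\label{lem:stag}
Under the hypotheses of Theorem \ref{thm1}, for each $K$ there is $c_K>0$ such that $q\ge c_K$ for $\xi\le K$ and all large $L$. At each point the lower bound depends only on the width of the flow at the same value of $x$.
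\end{lem}
\begin{proof}
\emph{Step 1. The stream function.} We work in the $(x,y)$-plane, away from the outlet, and reflect the flow in the axis, so that $|\psi|\le1$. Derivatives in this proof are taken in $(x,y)$. By Crocco's relation,
\begin{equation}\label{stream}
\Div\Big(\frac{\nabla\psi}{\rho}\Big)=p\,\frac{\Pi'(\psi)}{\Pi(\psi)} .
\end{equation}
The flow is uniformly subsonic. Hence $\rho$ and $p$ are smooth functions of $|\nabla\psi|^2$ and $\Pi(\psi)$, including near $\nabla\psi=0$. So \eqref{stream} is uniformly elliptic and $|\nabla\psi|\le C$. By Lemmas \ref{lem:reg} and \ref{lem:collar},
\[
|\Pi''|\le C,\qquad|\Pi'(\psi)|\le C(1-\psi).
\]
Therefore $v=1-\psi\ge0$ satisfies $a^{ij}\p_{ij}v\le Cv$, with $(a^{ij})$ uniformly elliptic.

\emph{Step 2. The speed near the upper boundary.} By Lemma \ref{lem:angle}, the half-width of the flow is at most $C+x\tan\theta_0$, and $\tan\theta_0<1$. Fix a point on the axis far enough downstream, independently of $L$. For large $L$, the largest disc about it in the flow region touches the free boundary, and its radius is bounded above and below.

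Since $\psi$ is Lipschitz, $v\ge\frac12$ on a concentric disc of fixed radius. The usual barrier in Hopf's lemma gives $|\nabla\psi|\ge c$ at the point of contact. On the free boundary $q=q(p_e,\Pi(1))$, so $\Pi(1)-p_e\ge c$. By \eqref{gap}, Lemma \ref{lem:pmax} and the bound for $\Pi'$, there is $\eta>0$ such that $q\ge c$ for $|\psi|\ge1-\eta$. By Lemma \ref{lem:collar}, also $q\ge c$ for $\xi\le d$.

\emph{Step 3. The remaining region.} The functions $\psi$ and $\xi$ are uniformly Lipschitz. So the set $\{|\psi|\le1-\eta,\ \xi\ge d\}$ has distance at least $c$ from the shock, the walls and the free boundaries. The function $\psi_y=\rho q\cos\theta$ is positive and comparable to $q$. Differentiating \eqref{stream} shows that it solves a linear, uniformly elliptic equation in divergence form with bounded coefficients.

Join a point of the above set, by a vertical segment inside the set, to a point where $|\psi|=1-\eta$ or $\xi=d$. The length of this segment is at most the width of the flow. Harnack's inequality \cite[Theorem 8.20]{GT}, applied along a chain of discs, gives the lower bound.
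\end{proof}

\subsection{Proof of the theorems}
\emph{Step 1. Existence and regularity.} In both settings $\bA$ is uniformly elliptic on each bounded range of $\xi$, independently of $L$. Also $\ell$ stays in a compact subset of $(0,\infty)$. By \eqref{local}, Lemmas \ref{lem:reg} and \ref{lem:collar}, and Schauder estimates, a subsequence converges as $L\to\infty$. The convergence is in $C^{0,\sigma}$ on bounded sets, and smooth away from the lip.

The limit solves \eqref{sys} and \eqref{bc} in the half-strip with $\bar p=p_e$. It is uniformly subsonic, has no stagnation point, and satisfies \eqref{energy} and $p_e\le\min\Pi$. Reflect it in the axis and return to the original length scale. By Lemmas \ref{lem:equiv} and \ref{lem:phys} we obtain a solution of Problem \ref{pb}. The smooth fit at the lips follows from $f'=\tan\theta$ and the continuity of $\theta$. The shock meets the walls orthogonally because $\omega(1)=0$. This proves (i) and the first sentence of (ii).

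\emph{Step 2. The vorticity.} Suppose that $\Pi$ is constant. Then $M_-\cos\beta$ is constant along the shock. At the maximum and the minimum of $t$ we have $\beta=0$, whether these are interior points or endpoints. Since $M_-$ is strictly increasing, $t$ is constant. Conversely, if $t$ is constant, so is $\Pi$.

In that case $\psi$ solves \eqref{stream} with zero right side and has the same Cauchy data on the shock as the radial subsonic flow. By unique continuation the flow is radial in $\cD$. But the pressure of the radial flow is not constant along any streamline, which contradicts the condition on $\Gamma^\pm$. So neither $t$ nor $\Pi$ is constant, and by \eqref{stream} the vorticity does not vanish identically. This completes (ii).

\emph{Step 3. Property (iii).} In the setting of Theorem \ref{thm1} the limit satisfies $0\le\theta\le\theta_0$. The strong maximum principle makes these inequalities strict in the interior. Hopf's lemma gives $p_\xi=b\theta_\psi>0$ on the open wall, so $p_N(r_w)<p_e$. The free streamline has $\Pi=\Pi_N(r_w)$ and positive speed, so $p_e<\Pi_N(r_w)$. The bound for $r_s$ follows from (C1).

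\emph{Step 4. The far field.} Suppose that $\bA$ is uniformly elliptic on the whole half-strip. By Lemma \ref{lem:pmax} and \eqref{gap} this holds if $p_e<\min\Pi$, and in particular in the setting of Theorem \ref{thm2}. Then $e(k)=\int_{\{\xi>k\}}|\nabla\theta|^2$ is finite by \eqref{energy}.

For $k>\ell$, test the equation for $\theta$ with $\zeta(\xi)\theta$, where $\zeta$ rises from $0$ to $1$ on $[k,k+1]$. Since $\theta=0$ on the axis, Poincar\'e's inequality gives
\[
e(k+1)\le C\big(e(k)-e(k+1)\big).
\]
So $e(k)$ decays exponentially. By \eqref{local} and \eqref{sys}, $\theta$ and $p-p_e$ also decay exponentially, uniformly in $\psi$. Thus on the streamline $\psi$ the velocity tends to $(q(p_e,\Pi(\psi)),0)$, and
\[
f(x)\to\theta_0\int_0^1m(p_e,\Pi(\psi))\,d\psi<\infty .
\]
Since $t\le\Delta$ on the shock, \eqref{order} gives $\min\Pi\ge\Pi_N(e^\Delta)$. Moreover $\Pi_N(e^\Delta)>p_N(1)$ by (C2).

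Finally, suppose that $p_e=\min\Pi$ in the setting of Theorem \ref{thm1}. By (iii), $f$ is nondecreasing. If it were bounded, Lemma \ref{lem:stag} would give $q\ge c$ everywhere, and the preceding argument would give $p\to p_e$. Then $q\to0$ along a streamline with $\Pi=p_e$, a contradiction. So $f\to\infty$. This proves (iv) and Theorem \ref{thm1}.

In the setting of Theorem \ref{thm2}, Lemma \ref{lem:narrow}(b) gives $p_{\rm ex}(r_w)\to p_e$ as $\theta_0\to0$. Also $|t-t_w|\le\theta_0$ by \eqref{shockdata}. Hence $r_s\to p_{\rm ex}^{-1}(p_e)$ uniformly, and Theorem \ref{thm2} is proved. \qed

\appendix
\section{The algebraic conditions}

\begin{proof}[Proof of Lemma \ref{lem:cond}]
Put $z=\tau/\kappa$ and $\hat n=n(1+\tau^2)$. From \eqref{radial} and \eqref{RH} we obtain
\begin{equation}\label{alg}
\begin{aligned}
\tan\Omega&=\frac{(1-\kappa)z}{1+\kappa z^2},&
\Omega_\beta&=(1+\tau^2)\,\frac{1-\frac{4n}{\gamma+1}\kappa z^2}{\kappa(1+z^2)}-1,\\
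\tau\Omega_t&=\frac{z^2}{1+z^2}\,\frac{2\hat n}{\gamma+1}\,\frac{\gamma-1+2n}{1-n},\quad&
M_+^2&=\frac{(\gamma+1)\kappa(1+z^2)}{2\gamma-(\gamma-1)\hat n},
\end{aligned}
\end{equation}
where $M_+$ is the Mach number behind the shock. At $\tau=0$ and $n<1$,
\[
\Omega_\beta=\frac{2(1-n)}{\gamma-1+2n}>0,\qquad 0<M_+<1 .
\]
Part (a) follows by continuity and the compactness of $J$.

For (b), note that at $\tau=0$ condition (C3) reads $1-\frac{\gamma+3}2n>\gamma-1+2n$. This is $M_-^2>\frac{\gamma+7}{2(2-\gamma)}$. Next, $p_+=H(1-\frac{\gamma-1}{2\gamma}\hat n)$. Together with \eqref{dp} this gives
\[
-\frac{d}{dt}\log P(t,0)=\frac{1-\frac{\gamma+3}2n}{(1-n)\big(1-\frac{\gamma-1}{2\gamma}n\big)}\in(0,1]
\]
and
\[
0\le\log\frac{P(t,0)}{P(t,\omega)}\le\frac{\tau^2}{1-\frac{\gamma-1}{2\gamma}\hat n}.
\]
So $p_N$ is strictly decreasing, and (C2) follows from
\begin{equation}\label{suff}
\Delta+\max\frac{\tau^2}{1-\frac{\gamma-1}{2\gamma}\hat n}<\min\Big\{\log\frac{\hat\Pi}{P},\ \log\frac{P}{c_\gamma\hat\Pi}\Big\}.
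\end{equation}
The extrema are taken over all shocks allowed in (C1). All these quantities are continuous functions of $(n,\tau)$ for $n\in[0,M_0^{-2}]$ and small $\tau$. Hence (C1), (C3) and \eqref{suff} hold for suitable $\omega_*$, $\Delta$ and $\theta_*$ depending only on $\gamma$ and $M_0$.

Finally let $\gamma=7/5$, so that $\kappa=\frac16+\frac56\hat n$. Let $n\le M_0^{-2}$, and take the values $Z$ and $\tau_*$ from the table below. For $|\tau|\le\tau_*$ the quantity $z$ is increasing in $\tau$, and $z\ge Z$ at $\tau=\tau_*$. So $\{|z|\le Z\}$ defines an interval inside $\{|\tau|\le\tau_*\}$. On this interval \eqref{alg} gives the following bounds.
\[
\begin{array}{c|c|c|c|c|c|c|c}
M_0&Z&\tau_*&\kappa\le&\tan\Omega|_{z=Z}\ge&\Omega_\beta\ge&D\ge&\tau\Omega_t\le\\ \hline
3&1/3&0.087&0.26&0.239&2.44&0.84&0.01\\
4&1/2&0.11&0.22&0.369&2.6&0.91&0.01
\end{array}
\]
We have $\tan13^\circ<0.231$ and $\tan20^\circ<0.364$, and $\theta_*\tau_*<0.04$ in both cases. So (C1) holds with $\Delta=0.04$ and with $\omega_*$ slightly larger than $\theta_*$. Condition (C3) holds because $D\Omega_\beta>2.04$.

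In both cases $1/7\le M_+^2\le0.26$. Therefore $0.098\le\log(\hat\Pi/P)\le0.182$, while $\log(1/c_\gamma)>0.63$. The left side of \eqref{suff} is at most $0.053$, so (C2) holds. The same bounds give
\[
p_{\rm ex}(r_0)<\Pi_N(r_0)\le e^{0.222}\,p_N(e^\Delta r_0),
\]
which is the factor quoted after Theorem \ref{thm2}.
\end{proof}

\end{document}
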